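\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\pa}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Sharp rates of decay as $t\to\infty$]
{Sharp rates of decay as $t\to\infty$ for the Poincar\'e--Sobolev equation in a right triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the two-dimensional problem of small oscillations of a rotating ideal fluid in a right triangle, the long-time asymptotics of all solutions with smooth compactly supported data is found. The leading term is an explicit standing wave with amplitude of order $1/(t\log^3t)$. A necessary and sufficient condition is given on a sequence $\K_n$ for the existence of a nonzero solution whose $L_2$-norm is at most $\K_nt^{-n}$ for every $n$.
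\end{abstract}

\maketitle

\section*{Introduction}

We study the Dirichlet problem for the Poincar\'e--Sobolev equation,
\begin{equation}\label{prob}
\pa_t^2(p_{xx}+p_{yy})+p_{yy}=0,\quad p|_{\pa D}=0,\quad
p|_{t=0}=p_0,\quad p_t|_{t=0}=p_1,
\end{equation}
in the triangle
$$
D=\{(x,y)\mid 0<x<1/\alpha,\ 0<y<\alpha x\},\qquad \alpha>0,
$$
whose acute vertices are $O(0,0)$ and $B(1/\alpha,1)$. We equip $H^1_0(D)$ with the norm $\|h\|_1=\|\nabla h\|$, where $\|\cdot\|$ is the $L_2$-norm. A \emph{solution} is a $C^2$ function of $t$ with values in $H^1_0(D)$ that satisfies \eqref{prob} in the sense of distributions.

The equation goes back to Poincar\'e \cite{Poin} and Sobolev \cite{Sob}. It governs the stream function of inertial waves in a rotating fluid and of internal waves in a stratified one. The operator $A=\Delta^{-1}\pa_y^2$ is selfadjoint on $H^1_0(D)$, its spectrum is $[0,1]$, and
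$$
p(t)=\cos(t\sqrt A)\,p_0+A^{-1/2}\sin(t\sqrt A)\,p_1,\qquad t\in\R.
$$
The energy $\|p_y\|^2+\|p_t\|_1^2$ is conserved, and it dominates $\|p\|^2$.

Waves running into a wedge were studied by Wunsch \cite{Wun}. For the triangle $D$, Troitskaya \cite{Tro} constructed a family of exact solutions whose energy accumulates at $O$ and $B$. Her main result \cite[Theorem 2.2]{Tro} is that they satisfy
\begin{equation}\label{oc}
\|p(t)\|\le \K_n\,t^{-n}\qquad (t>0,\ n=1,2,\dots)
\end{equation}
with some constants $\K_n$. The frequencies of these solutions are separated from $0$, from $1$, and from the \emph{critical frequency}
$$
\omega_0=(1+\alpha^2)^{-1/2},
$$
at which the hypotenuse is a characteristic. Exact solutions in a trapezoid are given in \cite{Tro2}. Later, limiting absorption principles were proved for closed surfaces \cite{CS}, smooth domains \cite{DWZ}, domains with characteristic corners \cite{Li}, and subcritical channels \cite{LWW}. These results are local in frequency and do not apply to triangles (see the discussion of exotic corners in \cite{Li}). Near-critical reflection from an infinite slope is analyzed in \cite{DY,BDS}.

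The present paper answers two questions left open by \eqref{oc}: how fast do solutions with arbitrary smooth compactly supported data decay, and what is the fastest possible decay?

In Section \ref{s1} we compute the spectral density of $A$. In Section \ref{s2} we prove that, for all $p_0,p_1\in C_0^\infty(D)$,
\begin{equation}\label{asym}
p(t)=\frac{\pi}{3\alpha\omega_0}\,
\frac{\ell(p_0)\cos\omega_0t+\omega_0^{-1}\ell(p_1)\sin\omega_0t}{t\log^3t}\;\Phi
+O\Big(\frac1{t\log^4t}\Big)
\end{equation}
in $L_2(D)$, where $\ell(h)=-\int_D\Phi\,\Delta h$ and
$$
\Phi(x,y)=\big(\erf^{-1}(\alpha x+y-1)\big)^2-\big(\erf^{-1}(\alpha x-y-1)\big)^2 .
$$
Here $\erf^{-1}$ is the inverse of $\erf q=\frac2{\sqrt\pi}\int_0^qe^{-\xi^2}d\xi$. Since $\Delta\Phi\not\equiv0$, the rate $1/(t\log^3t)$ is exact outside a subspace of data of codimension two.

In Section \ref{s3} we obtain the sharp form of Troitskaya's theorem. A nonzero solution satisfying \eqref{oc} exists if and only if the sequence $\K_n$ is non-quasianalytic. Such a solution with $p_1=0$ exists if and only if $\K_n/n!$ is non-quasianalytic. For example, the rate $\exp(-t/\log^\gamma t)$ is attainable exactly when $\gamma>1$, while for $p_1=0$ the rate $\exp(-\sqrt t/\log^\gamma t)$ is attainable exactly when $\gamma>1/2$. In Section \ref{s4} the accumulation of energy is extended to all solutions.

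We use the ray construction of \cite{Tro} and, as in \cite{DWZ}, the logarithmic fundamental solution at complex frequencies. The corner exponent $\nu$ below appears in \cite{Li}. The Schwarz--Christoffel formula with complex exponents and the use of the logarithmic integral to limit decay are classical.

\section{Spectral density of the operator $A$ for the domain $D$}\label{s1}

1. In all proofs we take $\alpha x$ as the new variable $x$. Then $D$ becomes $T=\{0<y<x<1\}$ and $\Delta=\alpha^2\pa_x^2+\pa_y^2$. We write $z=(x,y)$. The reflection $\iota(x,y)=(1-y,1-x)$ preserves $T$ and exchanges $O$ and $B$. Positive constants $C,c$ may change from line to line.

The points $0$ and $1$ are not eigenvalues of $A$, because $(Ah,h)_1$ and $((1-A)h,h)_1$ are positive multiples of $\|h_y\|^2$ and $\|h_x\|^2$. Neither is $\omega_0^2$, because a function $F(x+y)+G(x-y)$ in $H^1_0(T)$ is zero. Put
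$$
S=\alpha\big(A(1-A)^{-1}\big)^{1/2},\qquad
\omega(b)=\frac b{\sqrt{\alpha^2+b^2}},\qquad P_b=\pa_y^2-b^2\pa_x^2 .
$$
Then $\sqrt A=\omega(S)$, $\omega(1)=\omega_0$, and
\begin{equation}\label{PS}
P_b=\Delta\,(S^2-b^2)(S^2+\alpha^2)^{-1}.
\end{equation}
In particular, $P_b:H^1_0\to H^{-1}$ is invertible for $\Im b>0$.

\smallskip
2. For complex $b$ with $|b|<1$ put
$$
L=\log\frac{1+b}{1-b},\qquad \beta=\frac12+\frac{iL}{2\pi},\qquad \nu=\frac1\beta .
$$
Thus $|\Im L|<\pi/2$ and $\Re\beta>1/4$. Let $\gamma_b(\eta)=\log(1+b\eta)$ for $-1\le\eta\le1$, and extend $\gamma_b$ to $\R$ by $\gamma_b(\eta+2)=\gamma_b(\eta)+L$. The function
$$
\frac L{\gamma_b'(\eta)}=\int_{-1}^1\frac{1+b\eta}{1+b\eta'}\,d\eta'\qquad(|\eta|<1)
$$
has argument at most $|\Im L|<\pi/2$ in absolute value. Hence, for $b\ne0$,
$$
\Psi_b(\zeta)=\gamma_b(\eta)+irL/2,\qquad \zeta=\eta+ir,
$$
is a bi-Lipschitz homeomorphism of the plane. Its Beltrami coefficient $(\gamma_b'-L/2)/(\gamma_b'+L/2)$ has supremum norm less than $1$ and is holomorphic in the whole disc $|b|<1$.

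The map $\zeta\mapsto\cos^2(\pi\zeta/2)$ sends $\{r>0\}/2\Z$ conformally onto $\mathbb C\setminus[0,1]$, and on the real axis it identifies $\eta$ with $-\eta$. Use it to transfer the Beltrami coefficient to the Riemann sphere. By the Ahlfors--Bers theorem \cite{AB}, there is a unique quasiconformal homeomorphism $Q_b$ of the sphere with this coefficient that fixes $0,1,\infty$. It depends holomorphically on $b$, and $Q_b^{\pm1}$ are H\"older continuous in the spherical metric, locally uniformly in $b$. Set
$$
W_b(\zeta)=Q_b\big(\cos^2(\pi\zeta/2)\big),\qquad r\ge0 .
$$
Then $W_b\circ\Psi_b^{-1}$ is holomorphic in $\Psi_b(\{r>0\})$. It is also holomorphic in $b$, by Cauchy's formula on the $\Psi_b$-image of a small fixed circle.

Now let $\Im b\ge0$, $b\neq0$. For $z\in\overline T\setminus\{O\}$ put
$$
\eta_\pm+ir_\pm=\Psi_b^{-1}\big(\log(x\pm by)\big),\qquad w_\pm(z)=W_b(\eta_\pm+ir_\pm).
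$$
To see that $r_\pm\ge0$, write $\log(x\pm by)=\gamma_b(\pm y/x)+\log x$. We have $r_\pm=0$ for $x=1$. For fixed $y/x$, the derivative of $r_\pm$ with respect to $-\log x$ is $2\Im(-1/b)/\Re(L/\gamma_b')$. So, locally uniformly in $b$,
\begin{equation}\label{r}
c\,\Im b\,|\log x|\le r_\pm\le C\,\Im b\,|\log x| .
\end{equation}
Writing $w_\pm'=w_\pm(z')$, we introduce the kernel
$$
\Gamma_b(z,z')=\log|X|,\qquad X=\frac{(w_+-w_+')(w_--w_-')}{(w_+-w_-')(w_--w_+')}.
$$
For real $b>1$ we put $\Gamma_b(z,z')=\Gamma_{1/b}(\iota z,\iota z')$.

\begin{teo}\label{dens}
Let $h\in C_0^\infty(T)$, $f=\Delta h$, and $u_b(z)=\int_T\Gamma_b(z,z')f(z')\,dz'$. If $\sigma$ is a bounded Borel function with compact support in $(0,1)\cup(1,\infty)$, then, as distributions in $T$,
$$
\sigma(S)h=\frac1{2\pi^2}\int_0^\infty\sigma(b)\,u_b\,\frac{db}{\alpha^2+b^2}.
$$
\end{teo}

\begin{proof}
Let $|b|<1$ and $\Im b>0$. Then $\Im\gamma_b$ is strictly increasing, so the points $\gamma_b(\eta)+\log x$ are pairwise distinct. Together with \eqref{r}, this shows that $w_\pm$ are continuous injective maps of $\overline T$ into the sphere, with $w_\pm(O)=\infty$, and that $w_+(z)=w_-(z')$ exactly when $z=z'\in\pa T$. Moreover, $w_\pm$ is a holomorphic function of $x\pm by$ in $T$.

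Fix $z'\in T$. The function $(w_\pm-w_\pm')/(w_\pm-w_\mp')$ of $x\pm by$ is bounded and univalent, so it has a finite Dirichlet integral. Its only zero in $\overline T$ is $z'$. Therefore
$$
\log X=\log\big((x-x')^2-b^2(y-y')^2\big)+\phi_+(x+by)+\phi_-(x-by),
$$
where the last two terms are holomorphic in their arguments and lie in $H^1(T)\cap C(\overline T)$. Since $X=1$ on $\pa T$, we can choose the branch that vanishes there. The first term, multiplied by $i/(4\pi b)$, is a fundamental solution of $P_b$. This is classical for imaginary $b$ and extends to $\Im b>0$ by analyticity. So $\frac i{4\pi b}\log X$ is the Green function of $P_b$.

Let $h,g\in C_0^\infty(T)$ be real, and let $\mu(E)=\int_Tg\,1_E(S)h$. By \eqref{PS} and the symmetry of $\Gamma_b$,
\begin{equation}\label{st}
\Im\int_0^\infty\frac{b\,(\alpha^2+s^2)}{s^2-b^2}\,d\mu(s)
=\Im\Big(b\int_Tg\,P_b^{-1}f\Big)
=\frac1{4\pi}\iint\Gamma_b(z,z')g(z)f(z')\,dz\,dz'.
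\end{equation}
Let $b\to b_0\in(0,1)$, with $z,z'$ in a compact subset of $T$. For bounded $r,r'$, the H\"older continuity of $Q_b^{\pm1}$ gives
$$
C\ge|W_b(\zeta)-W_b(\zeta')|\ge
c\,\Big|\sin\frac{\pi(\eta-\eta')}2\,\sin\frac{\pi(\eta+\eta')}2\Big|^C .
$$
From $\Re(\gamma_b(\eta_\pm)/L)=\Re(\log(x\pm by)/L)$ we get $c\le\pa_x\eta_\pm\le C$. Thus $\Gamma_b$ is bounded in $L_2(\supp g\times\supp f)$, and it tends to $\Gamma_{b_0}$ almost everywhere. Hence the right side of \eqref{st} is continuous up to $(0,1)$. By Stieltjes inversion, $\mu$ is absolutely continuous there, and the boundary value equals $\frac\pi2(\alpha^2+b^2)\mu'(b)$. This is the assertion on $(0,1)$.

Finally, $bP_b^{-1}=\iota^*\,b_1P_{b_1}^{-1}\,\iota^*$ for $b_1=-1/b$, and the middle expression in \eqref{st} is invariant under $b\mapsto-\bar b$. This gives the assertion on $(1,\infty)$.
\end{proof}

3. For real $b$ the kernel involves only the values of $W_b$ on the real axis, where $W_b$ is even and $2$-periodic. We now compute these values. Put
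$$
H(w)=\int_0^\infty e^{-r}(1-we^{-\nu r})^{-1/2}\,dr,\qquad |w|\le1 .
$$
This function is continuous and has no zeros, and $|\arg H|\le\pi/4$.

\begin{lem}\label{SC}
For $|b|<1$ and $0<\eta<1$ we have $W_b(\eta)=e^{-\nu v}$, where $\Re(\nu v)>0$ and
\begin{equation}\label{sc}
1-\eta=e^{-v}H(e^{-\nu v})/H(1).
\end{equation}
The function $(\nu v)^{1/2}$ is holomorphic in $b$ and extends to an odd analytic function of $\eta\in(-1,1)$ with nonvanishing derivative.
\end{lem}

\begin{proof}
Integration by parts gives $H+\nu wH'=(1-w)^{-1/2}$. So $Y(w)=\nu H(w)(1-w)^{1/2}$ satisfies
$$
wY'+\Big(\beta+\frac w{2(1-w)}\Big)Y=1,\qquad Y(0)=\nu .
$$
The coefficient of $Y$ has positive real part for $|w|<1$, since $\Re\beta>1/4$. We claim that $\Re Y>0$ in the disc; the argument is that of Jack's lemma \cite{Jack}. Otherwise, take a zero $w_0$ of $\Re Y$ of least modulus. It minimizes $\Re Y$ on $|w|\le|w_0|$, so $w_0Y'(w_0)$ is real and nonpositive. The equation then gives $\Re Y(w_0)>0$, a contradiction.

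Letting $w\to1$ along all rays, we obtain $|\arg(\nu H(1))|\le\pi/4$. This argument is harmonic in $b$ and vanishes at $b=0$, so the inequality is strict.

Equation \eqref{sc} can be written as
\begin{equation}\label{sc2}
\int_0^ve^{-r}(1-e^{-\nu r})^{-1/2}\,dr=\eta H(1).
\end{equation}
Near $\eta=0$ it has the odd analytic solution $(\nu v)^{1/2}=\nu H(1)\eta/2+O(\eta^3)$. Thus $w=e^{-\nu v}$ lies in the unit disc for small $\eta>0$. It then evolves by $(1-\eta)\,dw/d\eta=-wY(w)$, so $|w|$ decreases. Hence the solution exists for all $\eta<1$ and is holomorphic in $b$.

It remains to show that $w=W_b(\eta)$, and by the identity theorem we may assume $b\in i(0,1)$. Then $\pi\beta$ is the angle at $1+b$ of the right triangle with vertices $1+b,1,0$. Map this triangle conformally onto a half-plane, sending the vertices to $0,1,\infty$. On the side $\{1+b\eta\}$, the Schwarz--Christoffel formula for this map is \eqref{sc}. Extend the map by reflection in the real axis and compose it with $\exp\Psi_b$. The result has the same Beltrami coefficient, identifications and normalization as $W_b$, so it equals $W_b$.
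\end{proof}

To describe the limit $b\to1$, put
$$
m=\Big(\frac12+\frac{iL}\pi\Big)^{-1},\qquad a=\frac{(\nu v)^{1/2}}{(2m)^{1/2}},\qquad q=\erf^{-1}\eta .
$$
Then $W_b(\eta)=e^{-2ma^2}$ and $v=(1+m/2)a^2$. Equation \eqref{sc2} becomes
\begin{equation}\label{I}
I(a):=\int_0^ae^{-\xi^2}\Big(\frac{m\xi^2}{\sinh m\xi^2}\Big)^{1/2}d\xi=I_\infty\erf q,
\end{equation}
where $I_\infty$ is the integral over the whole ray $(1+m/2)^{-1/2}\R_+$.

\begin{lem}\label{expa}
Let $|\Im L|\le1$, let $\Re L$ be large, and put $q_0=|m|^{-1/4}$ and $a^*=q-m^2(2q^3+3q)/48$. Then
$$
|a-a^*|+|\pa_q(a-a^*)|\le C|m|^4(1+|q|)^8\qquad\text{for }|q|\le q_0/2 .
$$
\end{lem}

\begin{proof}
By oddness we may take $q\ge0$. Taylor's formula gives
\begin{equation}\label{tay}
\pa_qI(a^*)=e^{-q^2}\big(1-m^2/16+O(|m|^4(1+q)^8)\big),\qquad q\le q_0 .
\end{equation}
Also $I_\infty-I(a^*(q_0))=O(e^{-q_0^2/2})$. To see this, join $a^*(q_0)$ to $(1+m/2)^{-1/2}q_0$ by a segment, and on the rest of the ray use \eqref{sc2} with $|1-e^{-\nu r}|\ge c|m|^2$ for $r\ge1$. Integrating \eqref{tay}, we find for $q\le q_0/2$ that
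$$
I_\infty-I(a^*)=\Big(1-\frac{m^2}{16}\Big)\int_q^\infty e^{-\xi^2}d\xi+O\big(|m|^4(1+q)^7e^{-q^2}\big).
$$
For $q=0$ this gives $I_\infty=\frac{\sqrt\pi}2(1-m^2/16)+O(|m|^4)$. By \eqref{I}, it follows that $I(a)-I(a^*)=O(|m|^4(1+q)^7e^{-q^2})$.

In the disc of radius $c/(1+q)$ about $a^*$ we have $|e^{q^2}I'-1|\le1/2$. So $|a-a^*|\le C|m|^4(1+q)^7$ as long as $a$ lies in this disc. This bound is less than half the radius, and $a=a^*$ at $q=0$. By continuity, $a$ stays in the disc. The bound for the derivative follows on comparing \eqref{tay} with $I'(a)\,\pa_qa=2\pi^{-1/2}I_\infty e^{-q^2}$.
\end{proof}

4. In the rest of this section $L\ge0$ is real and $s=-\log(1-\eta^2)$. The symbols $s',v',a',q'$ denote the values at a second point $\eta'$. We call a smooth function of $(L,s,s')$ \emph{tempered} if it and each of its derivatives are bounded by powers of $2+L+s+s'$.

\begin{lem}\label{arc}
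The function $v(L,s)$ is tempered on $[0,\infty)^2$, and
$$
|\Im(v-v')|\le\frac\pi2,\qquad |v-s|\le C\log(2+s),\qquad
|v-v'|\ge\frac{c\,|s-s'|}{(1+s+s')^{1/2}} .
$$
\end{lem}

\begin{proof}
By \eqref{sc},
\begin{equation}\label{log}
-\log(1-\eta)=v-\log H(e^{-\nu v})+\log H(1).
\end{equation}
Since $|\arg H|\le\pi/4$, the first inequality follows. In particular, $v$ lies in the convex set $\Pi=\{\Re(\nu v)\ge0,\ |\Im v|\le\pi/2\}$. The zeros $2\pi i\beta n$ of $1-e^{-\nu v}$ have imaginary parts $\pi n$. Hence on $\Pi$
$$
c|\nu|\min(1,|v|)\le|1-e^{-\nu v}|\le|\nu||v| .
$$
Inserting this into the integral for $H$, whose integrand has argument at most $\pi/4$ in absolute value, we obtain
$$
c(1+|v|)^{-1/2}\le|\nu|^{1/2}|H(e^{-\nu v})|\le C .
$$
Now \eqref{log} gives $|v-s|\le C+\frac12\log(1+|v|)$, and the second inequality follows.

Choose $s_0$ so that $\Re v\ge1$ for $s\ge s_0$. On $\Pi\cap\{\Re v\ge1\}$, the $v$-derivative of the right side of \eqref{log} is $(1-e^{-\nu v})^{-1/2}/H$. Its modulus lies between $c(1+|v|)^{-1/2}$ and $C(1+|v|)^{1/2}$. All derivatives of this right side in $v$ and $L$ are bounded by powers of $2+L+|v|$. For $H(e^{-\nu v})$ we differentiate under the integral sign, and for $\log H(1)$ we use that its imaginary part is bounded in the strip $|\Im L|<\pi/2$. This proves that $v$ is tempered for $s\ge s_0$, and it proves the third inequality for $s,s'\ge s_0$.

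Consider a fixed interval $0\le s\le s_1$. Being even in $\eta$, the function $v$ is smooth in $s$ there. It is injective, and $\pa_sv\ne0$, by Lemma \ref{SC}. As $L\to\infty$, it tends to $q^2$ with all derivatives; this follows from Lemma \ref{expa}, the differential equation for $a$, and Cauchy's estimates in $L$. So both remaining assertions hold for $s,s'\le s_1$ by compactness. If $s_1$ is large and $s\le s_0$, $s'\ge s_1$, then the third inequality follows from the second.
\end{proof}

Put
$$
k(L,\eta,\eta')=\log\Big|1-\frac{W_b(\eta)}{W_b(\eta')}\Big|,\qquad
\delta=\frac{\Re\nu}8=\frac{\pi^2}{4(\pi^2+L^2)} .
$$

\begin{lem}\label{pot}
If $\varrho\in C^3[-1,1]$ and $i+j\le3$, then
$$
\Big|\pa_L^i\big((1-\eta^2)\pa_\eta\big)^j\int_{-1}^1k(L,\eta,\eta')\varrho(\eta')\,d\eta'\Big|
\le C(1+L)^C(1-\eta^2)^\delta\|\varrho\|_{C^3}.
$$
\end{lem}

\begin{proof}
Write $k=k_0+k_1$, where
$$
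k_0=\log|1-e^{s'-s}|=\log|\eta^2-\eta'^2|-\log(1-\eta'^2).
$$
The contribution of $k_0$ is $U(\eta)+U(-\eta)-U(1)-U(-1)$, where $U(\eta)=\int\log|\eta-\eta'|\,\varrho(\eta')\,d\eta'$. We have
$$
\pa_\eta U=\varrho(-1)\log(1+\eta)-\varrho(1)\log(1-\eta)+\int_{-1}^1\log|\eta-\eta'|\,\pa\varrho(\eta')\,d\eta' .
$$
Iterating this identity gives the required bound, even with $1/2$ in place of $\delta$.

With $E(\xi)=(1-e^{-\xi})/\xi$, we have
$$
k_1=\log|\nu|+\log\Big|\frac{v-v'}{s-s'}\Big|+\log|E(\nu(v-v'))|-\log E(s-s').
$$
By Lemma \ref{arc}, the distance from $\nu(v-v')$ to the zeros of $E$ is at least $\pi|\nu|/2$, and all four terms are tempered. For $s-s'\ge1$, the same lemma shows that $|e^{-\nu(v-v')}|\le(2+s)^Ce^{-8\delta(s-s')}$ and that $(1-e^{-\nu(v-v')})^{-1}$ is tempered. So, for all $s,s'$, the derivatives of $k_1$ of order at most three are bounded by $C(2+L+s+s')^Ce^{-2\delta(s-s')}$. Since $2\delta\le1/2$, their integrals in $\eta'$ are at most
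$$
C(2+L+s)^Ce^{-2\delta s}\le C(1+L)^Ce^{-\delta s}.
$$
It remains to note that $(1-\eta^2)\pa_\eta=2\eta\,\pa_s$.
\end{proof}

\section{Asymptotics of solutions with smooth initial data}\label{s2}

\begin{teo}\label{main}
There are an integer $N$ and a constant $C$, depending only on $\alpha$, with the following property. If $p_0,p_1\in C^N(\R^2)$ vanish outside $D$, then \eqref{asym} holds, and for $t\ge2$ the $L_2(D)$-norm of the remainder is at most
$$
C\,\frac{\|p_0\|_{C^N}+\|p_1\|_{C^N}}{t\log^4t}.
$$
\end{teo}

By approximation, it suffices to consider real $h\in C_0^\infty(T)$ with $\|h\|_{C^N}\le1$ and to prove that, for $\kappa=0,1$ and large $t$,
\begin{equation}\label{goal}
e^{it\omega(S)}\omega(S)^{-\kappa}h
=-\frac{\pi\,e^{i\omega_0t}\,\langle\Phi,f\rangle}{3\alpha^2\omega_0^{1+\kappa}\,t\log^3t}\,\Phi
+O\Big(\frac1{t\log^4t}\Big).
\end{equation}
Here $f=\Delta h$ and $\langle\Phi,f\rangle=\int_T\Phi f=-\alpha\,\ell(h)$.

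We first prove two lemmas. They use only a fixed number of derivatives of $h$. We write the estimates for $b<1$. For $b>1$ one replaces $b,z,f$ by $1/b,\iota z,f\circ\iota$ in the formulas for $u_b$; in both cases $L=\log|(1+b)/(1-b)|$. Put
$$
\Theta=L+1/L,\qquad \Lambda(z)=1+|\log(x-y)| .
$$
Note that $\Lambda\circ\iota=\Lambda$ and $\Lambda\ge1+|\log x|$.

Let $F_b(\xi)=\int\big(f(\xi-by,y)-f(\xi+by,y)\big)dy$, and put
$$
\varrho_b(\eta)=b\sum_{j\ge0}e^{-jL}F_b\big(e^{-jL}(1+b\eta)\big),\qquad
V(L,\eta)=\int_{-1}^1k(L,\eta,\eta')\varrho_b(\eta')\,d\eta' .
$$
The derivatives of $\varrho_b$ in $L,\eta$ up to any fixed order are $O(\Theta^C)$. Relate $\eta\in[-1,1]$ to $\theta\in[0,1]$ by
\begin{equation}\label{theta}
1+b\eta=(1-b)e^{L\theta},\qquad\text{that is,}\qquad
\frac{1+\eta}{1-\eta}=\frac{e^{L\theta}-1}{e^L-e^{L\theta}} .
\end{equation}
Let $\f(L,\theta)=V(L,\eta)$, extended $1$-periodically in $\theta$. The definition of $u_b$ now reads
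\begin{equation}\label{ub}
u_b=\f(L,\theta_+)-\f(L,\theta_-),
\end{equation}
where
\begin{equation}\label{thpm}
L\theta_\pm=\log\frac{x\pm by}{1-b}=\log\frac{(x\pm y)e^L+x\mp y}2 .
\end{equation}
Let $d=\dist(\theta,\Z)$. By \eqref{theta}, we have $1-\eta^2\le C\Theta d$ and $\pa_L^i\pa_\theta^j\log\frac{1+\eta}{1-\eta}=O(\Theta^Cd^{-j})$ for $1\le i+j\le2$. So Lemma \ref{pot} gives
\begin{equation}\label{phi}
|\pa_L^i\pa_\theta^j\f|\le C\Theta^Cd^{\,\delta-j},\qquad i+j\le2 .
\end{equation}

Fix a large $n_0$. For small $\eps>0$ take a smooth partition of unity
$$
1=\chi_*(L)+\chi_{**}(L)+\sum_{n\ge n_0}\chi_n(L),\qquad L>0 .
$$
Here $\chi_n(L)=\chi_0(L-n)$ with $\supp\chi_0\subset(-1,1)$, the function $\chi_*$ vanishes for $L\ge2\eps$, and $\chi_{**}$ is supported in $[\eps,n_0]$ with $j$-th derivative $O(\eps^{-j})$. For a family of functions $U_b$ on $T$, write
$$
\J(\chi,U)=\frac1{2\pi^2}\int_0^\infty e^{it\omega(b)}\omega(b)^{-\kappa}\chi(L)\,U_b\,\frac{db}{\alpha^2+b^2}.
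$$

\begin{lem}\label{crude}
Everywhere in $T$,
\begin{align*}
|\J(\chi_n,u)|&\le Cn^C\Lambda^2e^{-n}(1+te^{-n})^{-1-c/n^2},\\
|\J(\chi_{**},u)|&\le C\eps^{-C}\Lambda^2t^{-1-c}.
\end{align*}
\end{lem}

\begin{proof}
Fix $z$ and integrate in the variable $L$. The functions $\theta_\pm$ and their first two derivatives are $O(\Theta^C\Lambda)$. By \eqref{thpm}, $L\theta_\pm$ is strictly convex in $L$, so $\theta_\pm$ takes each value at most twice.

On $\supp\chi_n$, the functions $e^n\,db/dL$ and $e^n\,d\omega/dL$ are bounded with their derivatives and are separated from zero. Also $\delta\ge\delta_n:=c/n^2$ there. Put $\lambda=1+te^{-n}$ and $d_0=\lambda^{-1/4}/8$. With a cutoff in $\theta$, write $\f=\f_1+\f_2$, where $d\le2d_0$ on $\supp\f_1$ and $d\ge d_0$ on $\supp\f_2$.

By \eqref{phi} and the change of variable $L\mapsto\theta_\pm$, the supremum and the total variation of $\f_1(L,\theta_\pm(L))$ on $[n-1,n+1]$ are $O(n^C\Lambda d_0^{\delta_n})$. The function $\f_2(L,\theta_\pm(L))$ has $C^2$-norm $O(n^C\Lambda^2d_0^{-2})$. Integrating by parts once for $\f_1$ and twice for $\f_2$, we get
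$$
|\J(\chi_n,u)|\le Cn^C\Lambda^2e^{-n}\big(d_0^{\delta_n}\lambda^{-1}+d_0^{-2}\lambda^{-2}\big).
$$
This is the first bound. The second is proved in the same way with $\lambda=t$, since $\delta\ge c$, $\Theta\le C/\eps$, $\omega\ge c\eps$ and $|d\omega/dL|\ge c\eps$ on $\supp\chi_{**}$.
\end{proof}

Put $\eta^0_\pm=x\pm y-1$ and $\varrho_1(\eta)=F_1(1+\eta)$. Then $1-|\eta_\pm^0|\ge x-y$ and
\begin{equation}\label{mom}
\Phi=q(\eta_+^0)^2-q(\eta_-^0)^2,\qquad \int_{-1}^1\varrho_1\,d\eta=0,\qquad
\int_{-1}^1q^2\varrho_1\,d\eta=\langle\Phi,f\rangle .
\end{equation}
Define
$$
u_*(z)=\int_{-1}^1\log\Big|\frac{q(\eta_+^0)^2-q'^2}{q(\eta_-^0)^2-q'^2}\Big|\,\varrho_1(\eta')\,d\eta',
\qquad R_b=u_b-u_*-\frac{\pi^2}{3L^2}\langle\Phi,f\rangle\Phi .
$$
Since $1-|\eta|\le e^{-q^2}$, we have $|u_*|+|\Phi|\le C\Lambda$. The reflection $\iota$ preserves $|\eta_\pm^0|$. Hence the same functions $u_*$ and $\Phi$ arise for $b<1$ and for $b>1$.

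\begin{lem}\label{fine}
If $n\ge n_0$, $|L-n|\le1$ and $x-y\ge\exp(-n^{1/4})$, then $|\pa_L^iR_b|\le Cn^{-4}\Lambda^4$ for $i\le2$.
\end{lem}

\begin{proof}
All errors in this proof are estimated together with two derivatives in $L$. The points $\eta_\pm=(x\pm by-1)/b=\eta_\pm^0+O(e^{-n})$ lie in $(-1,1)$, so $u_b=V(L,\eta_+)-V(L,\eta_-)$. Also $\varrho_b=\varrho_1+O(e^{-n})$ in $C^3[-1,1]$. By Lemma \ref{pot},
\begin{equation}\label{frz}
u_b=\int_{-1}^1\big(k(L,\eta_+^0,\eta')-k(L,\eta_-^0,\eta')\big)\varrho_1(\eta')\,d\eta'+O(e^{-n/2}).
\end{equation}
By \eqref{mom}, summands of $k$ that are independent of $\eta$ or of $\eta'$ do not contribute to this integral. Since $W_b=e^{-2ma^2}$, we may therefore replace $k$ by $\log|m^{-1}\sinh m(a^2-a'^2)|$.

Let $|q|,|q'|\le n^{1/5}$. Apply Lemma \ref{expa} to the quotients $(a\pm a')/(q\pm q')$, which are averages of $\pa_qa$. We obtain
\begin{multline*}
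\log\frac{\sinh m(a^2-a'^2)}{m(q^2-q'^2)}
=m^2\Big(\frac{(q^2-q'^2)^2}6-\frac{q^2+q'^2}{12}-\frac18\Big)\\
+O\big(n^{-4}(1+|q|+|q'|)^8\big).
\end{multline*}
This holds for complex $L$ as well, so it may be differentiated in $L$.

In \eqref{frz} we have $|q(\eta_\pm^0)|\le n^{1/8}$. On the set $|q'|>n^{1/5}$ we have $1-|\eta'|\le\exp(-n^{2/5})$, and all the kernels involved are bounded there by powers of $n+s'$, by Lemma \ref{arc}. So this set contributes $O(n^{-4})$. The only term of order $m^2$ that depends on both variables is $-m^2q^2q'^2/3$. By \eqref{mom},
$$
u_b=u_*-\tfrac13\Re(m^2)\,\langle\Phi,f\rangle\Phi+O(n^{-4}\Lambda^4).
$$
Finally, $\Re(m^2)=-\pi^2L^{-2}+O(L^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Split the left side of \eqref{goal} by the partition of unity. By Theorem \ref{dens}, the pieces corresponding to $\chi_{**}$ and $\chi_n$ are $\J(\chi_{**},u)$ and $\J(\chi_n,u)$. Take $\eps=t^{-c_1}$, with $c_1>0$ so small that Lemma \ref{crude} gives $\|\J(\chi_{**},u)\|=O(t^{-1-c})$.

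\emph{The ends of the spectrum.} Consider the functions that are smooth in the variables $(x,y/x)\in[0,1]^2$, vanish for $y=0$ and $y=x$, and vanish to infinite order for $x=0$ and $x=1$. They belong to $H^1_0(T)$. If $h$ is such a function, so is the solution $g$ of $g_{yy}=\Delta h$, $g|_{y=0}=g|_{y=x}=0$, and $Ag=h$. In these variables the map $h\mapsto g$ loses at most two derivatives. Hence $\|A^{-j}h\|_1\le C_j$ if $N$ is large in terms of $j$. Exchanging the roles of $x$ and $y$ gives $\|(1-A)^{-j}h\|_1\le C_j$. By the spectral theorem, the piece corresponding to $\chi_*$ is $O(\eps^{2j-1})$. We fix $j$, and then $N$, so that this is $O(t^{-2})$.

\emph{The remainder $R_b$.} Where $x-y\ge\exp(-n^{1/4})$, use Lemma \ref{fine} and integrate by parts twice. On the rest of $T$, which has measure at most $\exp(-n^{1/4})$, use the first bound of Lemma \ref{crude}; it also holds for the two explicit terms in $R_b$. Since $\Lambda^2\in L_4(T)$, we obtain
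$$
\|\J(\chi_n,R)\|\le\frac{Cn^{-4}e^{-n}}{(1+te^{-n})^2}
+\frac{Cn^C\exp(-n^{1/4}/4)}{t\,(1+te^{-n})^{c/n^2}} .
$$
The sum of the first terms over $n$ is $O(t^{-1}\log^{-4}t)$, as one sees by splitting it at $n=\frac12\log t$. Splitting at $n=(\log t)^{1/3}$ shows that the sum of the second terms is $O\big(t^{-1}\exp(-c(\log t)^{1/12})\big)$.

\emph{The leading term.} Put $\tau=\omega(b)-\omega_0$. The function $\sum_n\chi_n(L)$ equals $1$ near $\tau=0$, and $L+\log|\tau|$ is smooth there. The part of \eqref{goal} that remains is
$$
\int e^{it(\omega_0+\tau)}\psi(\tau)\Big(u_*+\frac{\pi^2}{3L^2}\langle\Phi,f\rangle\Phi\Big)d\tau,
\qquad \psi(0)=\frac1{2\pi^2\alpha^2\omega_0^{1+\kappa}},
$$
with $\psi\in C_0^\infty(\R)$. The term with $u_*$ is $O(t^{-2})$.

Let $L_0=\log(1/|\tau|)+{\rm const}$ be such that $L-L_0=O(\tau)$, and let $\chi$ be an even cutoff with small support, equal to $1$ near $0$. The $j$-th derivative of $\psi L^{-2}-\psi(0)\chi L_0^{-2}$ is $O(|\tau|^{1-j})$. By dyadic decomposition, its Fourier transform is $O(t^{-2})$. Next,
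$$
\int e^{it\tau}\chi L_0^{-2}\,d\tau=-\frac4t\int_0^\infty\frac{\sin t\tau}\tau\,\chi L_0^{-3}\,d\tau+O(t^{-2}).
$$
Both $L_0^{-3}-\log^{-3}t$ and $\tau\pa_\tau L_0^{-3}$ are $O\big((1+|\log t\tau|)^5\log^{-4}t\big)$. So replacing $L_0^{-3}$ by $\log^{-3}t$ changes the last integral by $O(\log^{-4}t)$; for $\tau>1/t$ this requires one integration by parts. Since $\int_0^\infty\chi\,\tau^{-1}\sin t\tau\,d\tau=\pi/2+O(1/t)$, we conclude that
$$
\int e^{it\tau}\psi L^{-2}\,d\tau=-\frac{2\pi\psi(0)}{t\log^3t}+O\Big(\frac1{t\log^4t}\Big).
$$
This proves \eqref{goal}.
\end{proof}

\begin{cor}
Every solution of \eqref{prob} satisfies $\|p(t)\|\to0$ as $t\to\infty$. For every positive function $\epsilon(t)\to0$ there is a solution with $\limsup\|p(t)\|/\epsilon(t)=\infty$.
\end{cor}

\begin{proof}
The maps $(p_0,p_1)\mapsto p(t)$ from $H^1_0\times H^1_0$ to $L_2$ are uniformly bounded, by conservation of energy. They tend to zero on a dense set, which proves the first claim. The solutions $\cos((t-t_0)\sqrt A)h$, with $h$ fixed and $t_0$ arbitrary, show that the norms of these maps are bounded below. The second claim follows from the Banach--Steinhaus theorem.
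\end{proof}

\section{The most rapidly decaying solutions}\label{s3}

A sequence of positive numbers $M_n$ is called \emph{non-quasianalytic} if
$$
\sum_{n\ge1}\frac1{M_n^*}<\infty,\qquad\text{where }M_n^*=\inf_{j\ge n}M_j^{1/j}.
$$
We use the Denjoy--Carleman theorem \cite[Theorems 1.3.5 and 1.3.8]{Hor} in the following form. If a nonzero smooth function on an interval satisfies $|g^{(n)}|\le C^{n+1}M_n$ for all $n\ge1$ and vanishes to infinite order at a point, then $M_n$ is non-quasianalytic. Conversely, for a non-quasianalytic sequence, every interval supports a nonzero real $C_0^\infty$ function with such bounds.

\begin{teo}\label{fast}
Let $\K_1,\K_2,\dots$ be positive numbers.

{\rm a)} Problem \eqref{prob} has a nonzero solution satisfying \eqref{oc} if and only if $\K_n$ is non-quasianalytic.

{\rm b)} It has a nonzero solution with $p_1=0$ satisfying \eqref{oc} if and only if $\K_n/n!$ is non-quasianalytic. The same criterion holds if $p_1=0$ is replaced by $p_0=0$, or by the requirement that $p(-t)$ also satisfy \eqref{oc}.
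\end{teo}

The solutions will be produced by the following variant of the construction in \cite{Tro}.

\begin{lem}\label{pack}
Let $\sigma\in C_0^\infty(0,\omega_0)$. For $\omega$ near $\supp\sigma$, let $\f(L,\theta)$ be any $C^1$ function that is $1$-periodic in $\theta$ and, for $0\le\theta\le1$, even in the variable $\eta$ of \eqref{theta}. Then
\begin{equation}\label{wp}
p(t)=\int e^{i\omega t}\sigma(\omega)U_\omega\,d\omega,\qquad
U_\omega=\f(L,\theta_+)-\f(L,\theta_-),
\end{equation}
is a solution. It is nonzero unless $\sigma U\equiv0$.
\end{lem}

\begin{proof}
The function $U_\omega$ is bounded, satisfies $P_bU_\omega=0$, and vanishes on $\pa T\setminus\{O\}$. So we only have to estimate the gradient near $O$. The difference $\theta_\pm-L^{-1}\log x$ is a smooth function of $L$ and $y/x\in[0,1]$. Hence, for small $x$,
$$
|\pa_\omega\theta_\pm|\ge c|\log x|,\qquad|\pa_\omega^2\theta_\pm|\le C|\log x|,\qquad
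|\nabla\theta_\pm|+|\pa_\omega\nabla\theta_\pm|\le C/x .
$$
In the integral for $\nabla p$, substitute
$$
\f_\theta(L,\theta_\pm)=\frac1{\pa_\omega\theta_\pm}\Big(\frac d{d\omega}\f(L,\theta_\pm)-\f_L\frac{dL}{d\omega}\Big)
$$
and integrate by parts. This gives $|\nabla\pa_t^jp|\le C_j(1+|t|)/(x|\log x|)$ for every $j$, and this bound is square integrable near $O$. The last assertion is the injectivity of the Fourier transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
1. \emph{Necessity in} a). Choose $g$ with $\|g\|=1$ such that $\phi(t)=\int p(t)g$ is not identically zero. This is an entire function of exponential type, bounded on $\R$. Therefore $\int|\log|\phi(t)||\,(1+t^2)^{-1}dt<\infty$ \cite[Chapter III]{Koo}. By \eqref{oc}, we have $\K_1^*>0$, and $|\phi(t)|\le e^{-n}$ whenever $t>e\K_n^*$. So $|\log|\phi(t)||\ge\#\{n: e\K_n^*<t\}$. Integration gives $\sum1/\K_n^*<\infty$.

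\smallskip
2. \emph{Choice of $\sigma$.} Suppose that $M_n=\K_n$ in case a), or $M_n=\K_n/n!$ in case b), is non-quasianalytic. Choose a nondecreasing sequence $\lambda_n\ge n$ with $\sum1/\lambda_n<\infty$ and $\lambda_n=o(M_n^*)$. Then $C^{n+1}\lambda_n^n=O(M_n)$ for every $C$. Since a solution may be multiplied by a small constant, it suffices to construct solutions for $M_n=C^{n+1}\lambda_n^n$ with some $C$. We take a nonzero real $\sigma$ with $|\sigma^{(n)}|\le C^{n+1}\lambda_n^n$, supported in a compact interval $\Omega\subset(0,\omega_0)$ on which $L<\pi$. With the convention $\lambda_0^0=1$, the inequality $\lambda_n\ge n$ gives
\begin{equation}\label{lam}
\lambda_j^j/j!\le\lambda_n^n/n!\qquad(0\le j\le n).
\end{equation}

\smallskip
3. \emph{Sufficiency in} a). Take $\f=W_b(\eta)$. Since $L<\pi$, we have $\Re\nu>1$. By Lemma \ref{arc}, the first derivatives of $\f$ are $O(d^{\,\Re\nu-1}|\log d|^C)$ as $d=\dist(\theta,\Z)\to0$. So Lemma \ref{pack} applies.

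Here $U_\omega=w_+-w_-$. By Section \ref{s1}, for small $\tau_0\in(0,1)$ and each $z$ this function extends continuously to $\Omega+i[0,\tau_0]$ and is holomorphic inside. By \eqref{r} and the H\"older continuity of $Q_b^{-1}$ at $\infty$, we have $|w_\pm|\le Ce^{Cr_\pm}\le Cx^{-C\tau_0}$. So $\|U_\omega\|$ is bounded on this rectangle if $\tau_0$ is small.

Apply Stokes' formula on the rectangle to \eqref{wp}, with the usual extension $\sum_{j<n}\sigma^{(j)}(\omega)(i\tau)^j/j!$ of $\sigma$. For $t>0$ we get
$$
\|p(t)\|\le C\sup|\sigma^{(n)}|\int_0^{\tau_0}\frac{\tau^{n-1}e^{-\tau t}}{(n-1)!}\,d\tau
+Ce^{-\tau_0t}\sum_{j<n}\frac{\sup|\sigma^{(j)}|}{j!}.
$$
By \eqref{lam} and the inequality $e^{-\tau_0t}\le n!\,(\tau_0t)^{-n}$, this is at most $C^{n+1}\lambda_n^nt^{-n}$.

\smallskip
4. \emph{Sufficiency in} b). Take $\f=g(\eta)$, where $g\in C_0^\infty(-1,1)$ is nonzero, real and even, with $|g^{(n)}|\le C^{n+1}\lambda_n^n$. Fix $z$. Near any $\omega\in\Omega$, the function $\f(L,\theta_\pm)$ is either zero or equal to
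$$
g\big((e^{jL}(x\pm by)-1)/b\big)
$$
for a single integer $0\le j\le C(1+|\log x|)$. In the latter case the inner function is holomorphic and bounded by $C$ in a disc of radius $c/(1+j)$ about $\omega$. Fa\`a di Bruno's formula, Cauchy's estimates and \eqref{lam} give
$$
|\pa_\omega^nU_\omega|\le C^{n+1}(1+|\log x|)^n\,n!\sum_{i\le n}\frac{\lambda_i^i}{i!}
\le C^{n+1}(1+|\log x|)^n\lambda_n^n .
$$
Since $\|(1+|\log x|)^n\|\le C^{n+1}n!$, Leibniz's rule yields $\|\pa_\omega^n(\sigma U_\omega)\|\le C^{n+1}n!\,\lambda_n^n$. Integrating by parts in \eqref{wp}, we obtain $\|p(t)\|\le C^{n+1}n!\,\lambda_n^n|t|^{-n}$ for all $t\ne0$. The nonzero solutions $\Re p$ and $\Im p$ have $p_1=0$ and $p_0=0$, respectively.

\smallskip
5. \emph{Necessity in} b). In each of the three cases, $\|p(t)\|\le\K_n|t|^{-n}$ for all $t\neq0$. Also $\inf\K_n>0$, because $p$ is analytic in $t$ and nonzero. So $u(\omega)=\int e^{-i\omega t}p(t)\,dt$ is a smooth $L_2$-valued function supported in $[-1,1]$, and
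$$
\|\pa_\omega^nu\|\le C\K_{n+2}.
$$
Replacing $t$ by $-t$ if necessary, we find an interval of frequencies $\omega(b)$, with $b>0$ and $b\ne1$, on which $u\ne0$. We treat $b<1$; otherwise apply $\iota$ and replace $b$ by $1/b$. In either case $L'=dL/d\omega\ne0$.

Equation \eqref{prob} gives $\int_Tu\,P_b\psi=0$ for every $\psi\in C^\infty(\overline T)$ that vanishes on $\pa T$. Compactly supported $\psi$ show that $u=F(x+by)+G(x-by)$, with $F\in L_{2,\rm loc}(0,1+b)$ and $G\in L_{2,\rm loc}(0,1)$. The sides are noncharacteristic, and at their interior points $x\pm by$ lie in these open intervals. So Green's formula applies near such points and shows that $F(x+by)+G(x-by)=0$ almost everywhere on the sides. Thus $G=-F$ and
\begin{equation}\label{fe}
F(e^{-L}\xi)=F(\xi),\qquad F(1+by)=F(1-by)\quad(|y|<1).
\end{equation}
Extend $F$ to $(0,\infty)$ by the first relation.

For $\psi\in C_0^\infty(T)$, the function $Z(\omega,s)=\int u(\omega,e^{-s}z)\psi(z)\,dz$ is smooth for $s\ge0$, and $|\pa_\omega^nZ|\le e^s\|\pa_\omega^nu\|\,\|\psi\|$. By \eqref{fe}, $Z(\omega,s+jL(\omega))=Z(\omega,s)$ for $j=0,1,\dots$. Differentiating this identity gives
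$$
(\pa_\omega^nZ)(\omega,s+jL)=(\pa_\omega-jL'\pa_s)^nZ(\omega,s).
$$
The right side is a polynomial in $j$ of degree at most $n$. Its $n$-th finite difference is
$$
n!\,(-L')^n\pa_s^nZ(\omega,0)=\sum_{j=0}^n(-1)^{n-j}\binom nj(\pa_\omega^nZ)(\omega,jL).
$$
Since $\psi$ is arbitrary, for a fixed $\omega$ we obtain
$$
\|(x\pa_x+y\pa_y)^nu\|\le\frac{(1+e^L)^n}{n!\,|L'|^n}\,\|\pa_\omega^nu\|\le C^{n+1}\frac{\K_{n+2}}{n!}.
$$

The function on the left is $F_n(x+by)-F_n(x-by)$, where $F_n=(\xi\pa_\xi)^nF$. On a characteristic parallelogram in $T$, its norm controls the $L_2$-norm of $F_n$ modulo constants on the corresponding interval. Finitely many such overlapping intervals cover a period. For $n\ge1$, the mean of $F_n$ over a period with respect to $d\xi/\xi$ is zero. So the periodic function $\widetilde F(s)=F(e^s)$ is smooth, and Sobolev's inequality gives
$$
\sup|\widetilde F^{(n)}|\le C^{n+1}\frac{\K_{n+3}}{(n+3)!},\qquad n\ge1 .
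$$
On the other hand, \eqref{fe} gives $F(1+b-\xi)=F(1+b+e^L\xi)$ for small $\xi>0$. Hence $F^{(n)}(1+b)=0$ for all $n\ge1$. Since $u\ne0$, the function $F$ is not constant. Integrate $\widetilde F-F(1+b)$ three times from the point $\log(1+b)$ and apply the Denjoy--Carleman theorem. It follows that $\K_n/n!$ is non-quasianalytic.
\end{proof}

\begin{cor}
A nonzero solution with $\|p(t)\|=O(\exp(-t/\log^\gamma t))$ as $t\to\infty$ exists if and only if $\gamma>1$. A nonzero solution with $p_1=0$ and $\|p(t)\|=O(\exp(-\sqrt t/\log^\gamma t))$ exists if and only if $\gamma>1/2$.
\end{cor}

\begin{proof}
Optimization in $t$ shows that these bounds imply \eqref{oc} with $\K_n^{1/n}=Cn\log^\gamma(n+1)$ and $\K_n^{1/n}=Cn^2\log^{2\gamma}(n+1)$, respectively. Conversely, optimization in $n$ shows that \eqref{oc} with these sequences implies the bounds with any larger value of $\gamma$. Now apply Theorem \ref{fast}.
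\end{proof}

\section{Distribution of the energy for arbitrary initial data}\label{s4}

The following statement was proved in \cite[Theorem 3.1]{Tro} for the rapidly decaying solutions constructed there.

\begin{teo}
Let $\eps>0$ and $D_\eps=D\cap\{x>\eps,\ y<1-\eps\}$. For every solution of \eqref{prob},
$$
\int_{D_\eps}\big(|p_y|^2+|p_{xt}|^2+|p_{yt}|^2\big)\,dx\,dy\to0\qquad(t\to\infty).
$$
\end{teo}

\begin{proof}
By conservation of energy, it suffices to consider a dense set of data. We take data of the form $\sigma(S)h$, with $h\in C_0^\infty(T)$ and $\sigma\in C_0^\infty((0,1)\cup(1,\infty))$. By symmetry we may assume that $\supp\sigma\subset(0,1)$. By Theorem \ref{dens}, $p$ and $p_t$ are sums of integrals $\int e^{\pm it\omega(b)}\sigma_1(b)u_b\,db$ with $\sigma_1\in C_0^\infty(0,1)$.

Let $z$ range over a compact subset of $\overline T\setminus\{O,B\}$. By \eqref{phi}, $|\nabla u_b|\le C\sum_\pm\dist(\theta_\pm,\Z)^{c-1}$ on $\supp\sigma_1$. By \eqref{thpm},
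$$
L\,\pa_L\theta_\pm=\frac{(x\pm y)e^L}{(x\pm y)e^L+x\mp y}-\theta_\pm .
$$
The fraction lies in $[0,1]$. So if $\theta_\pm\in\Z$ and $\pa_L\theta_\pm=0$, then the fraction and $\theta_\pm$ are both $0$ or both $1$. Each case forces $z=B$. By compactness, $\int|\sigma_1\nabla u_b|\,db$ is bounded uniformly in $z$. The Riemann--Lebesgue lemma and dominated convergence complete the proof.
\end{proof}

We close with a remark on scope. The proofs use that the legs of $D$ are parallel to the coordinate axes, and we make no claim for other triangles. We have not tried to find the least admissible $N$ in Theorem \ref{main}.

\end{document}
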